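\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfN}{\mathbf N}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
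\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\atyp}{\mathrm{atyp}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Zilber--Pink without absoluteness]{The Zilber--Pink conjecture for variations not defined over the computable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Zilber--Pink conjecture for every admissible variation of mixed Hodge structures having no factor over an explicit countable field, whose elements are computable numbers. Neither geometric origin nor absoluteness is assumed. For pure variations we show more: the whole conjecture follows from countably many of its instances.
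\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Atypical special subvarieties}
Throughout, $\bV$ is an admissible graded-polarizable variation of mixed $\Z$-Hodge structures ($\Z$VMHS) on a smooth irreducible complex quasi-projective variety $X$. We write $(\bfG,\cD)$ for its generic Hodge datum, $\varphi:X^{\mathrm{an}}\to\Gamma\backslash\cD$ for its period map, $\rho$ for its monodromy representation, and $\bfH\subset\bfG$ for the identity component of the Zariski closure of the image of $\rho$. A \emph{quotient} of $\varphi$ is the period map attached to a quotient Hodge datum.

An irreducible subvariety $Z\subset X$, with generic Hodge datum $(\bfG_Z,\cD_Z)$, is \emph{special} if it is a component of $\varphi^{-1}(\Gamma_Z\backslash\cD_Z)$. Such components are algebraic \cite{CDK,BBKT}. One calls $Z$ \emph{atypical} if moreover
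\[
\dim\varphi(X)-\dim\varphi(Z)<\dim\cD-\dim\cD_Z .
\]
Let $\HL(X,\bV^\otimes)_\atyp$ be the union of the atypical special subvarieties. The following conjecture of Klingler \cite{Kli} and Baldi--Klingler--Ullmo \cite{BKU} is quoted in the form of \cite{KT}.

\begin{conjecture}[Zilber--Pink]\label{ZP}
$\HL(X,\bV^\otimes)_\atyp$ is not Zariski-dense in $X$.
\end{conjecture}

Its geometric part is known \cite{BKU,BU}, and the difficulty lies in the isolated special points. These become accessible when $X$ depends on transcendental parameters. In the setting of Shimura varieties this was exploited in \cite{Pila,BD,KT,Generic}, and a recent preprint \cite{OAI} announces an effective Zilber--Pink theorem for mixed Shimura varieties.

Much less is known for general variations. Pila and Scanlon \cite{PS} proved a function field version, for the non-constant points of subvarieties of a fixed variety carrying a variation. Klingler and Tayou \cite{KT} proved Conjecture~\ref{ZP} when no non-trivial quotient of $\varphi$ factorizes over $\oQ$, under two further assumptions:
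\begin{enumerate}
\item[(a)] $\bV$ is of geometric origin;
\item[(b)] every $\Z$VMHS of geometric origin is \emph{absolute}, that is, its special subvarieties are defined over any algebraically closed field of definition of the underlying family.
\end{enumerate}
Assumption (a) serves to spread $\bV$ out in an algebraic family. Assumption (b) is an open consequence of the Hodge conjecture.

\subsection{Results}
We remove both assumptions, at the cost of replacing $\oQ$ by a larger countable field. This field $\E$ is independent of $X$ and $\bV$. It is defined in Section~\ref{sec:derivation}, it is algebraically closed, and its elements are computable in the sense of Turing.

\begin{definition}\label{def:factor}
Let $k\subset\C$ be algebraically closed. We say that $\bV$ \emph{has a factor over $k$} if there are smooth irreducible varieties $X'$ over $\C$ and $T$ over $k$, and dominant morphisms
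\[
X\longleftarrow X'\longrightarrow T_\C ,
\]
such that the Zariski closure of $\rho(\Delta)$ does not contain $\bfH$, where $\Delta=\ker(\pi_1(X')\to\pi_1(T_\C))$.
\end{definition}

In other words, an infinite part of the monodromy comes from a variety over $k$. This is our counterpart of the condition of \cite{KT}. For instance, $\bV$ has a factor over $k$ if the normalized image of a non-constant quotient of $\varphi$, at a neat level, has a model over $k$.

\begin{theorem}\label{main}
Let $\bV$ be any $\Z$VMHS on $X$. If $\bV$ has no factor over $\E$, then Conjecture~\ref{ZP} holds for $X$ and $\bV$. In particular, it holds if $\bV$ has no factor over the field of computable numbers.
\end{theorem}

For pure variations ($\Z$VHS) we can also treat those in which some factors descend and others do not, with arbitrary constant factors.

\begin{theorem}\label{countable}
There is a countable set $\cC$ of pairs $(S,\bW)$, each consisting of a $\Z$VHS $\bW$ on a smooth variety $S$, with the following property. Suppose that Conjecture~\ref{ZP} fails for a $\Z$VHS $\bV$ on $X$. Then it fails for some $(S,\bW)\in\cC$, and there are dominant morphisms $X\leftarrow X'\to S$ along which a quotient of $\varphi$ and the period map of $\bW$ have the same pull-back.
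\end{theorem}

Thus, up to pull-back, the pure conjecture has at most countably many minimal counterexamples. The hypothesis of Theorem~\ref{main} is easy to check when the group is simple.

\begin{corollary}\label{cor:simple}
Let $S$ be a smooth irreducible variety over $\E$, and let $\bV$ be a $\Z$VHS on $S_\C$ with $\bfG^\ad$ simple over $\Q$. Let $X\subset S_\C$ be a smooth irreducible Hodge-generic subvariety, and let $X^{\E}$ be the smallest closed subvariety defined over $\E$ which contains $X$. If $\dim\varphi(X^{\E})>\dim\varphi(X)$, then Conjecture~\ref{ZP} holds for $X$. When $\varphi$ has discrete fibers, this applies as soon as the closure of $X$ is not defined over $\E$.
\end{corollary}

\begin{corollary}\label{cor:pencil}
Let $n\geq3$ and $d\geq6$. Consider a Lefschetz pencil of hypersurfaces of degree $d$ in $\mathbb P^{n+1}_\C$ whose closure in the moduli space is not defined over $\E$. Then all but finitely many of its members have the generic Mumford--Tate group.
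\end{corollary}

\begin{remark}
We fall short of replacing $\E$ by $\oQ$. The field $\E$ contains $e$ and $\pi$, so Theorem~\ref{main} does not subsume the conditional theorem of \cite{KT}. It also says nothing about variations defined over $\oQ$. For an unspecified countable field depending on $(S,\bV)$, Corollary~\ref{cor:simple} is of the same nature as \cite{PS}. What is new here is that one explicit field works for all variations, and that no ambient variety or algebraic family of variations is required. In particular we use nothing about the non-abelian Hodge loci of \cite{Simpson}.
\end{remark}

\begin{remark}
In place of a spreading, we use a derivation $\delta$ of $\C$ with countable field of constants, for which the rational structure of \emph{every} $\Z$VMHS is horizontal at \emph{every} point (Proposition~\ref{horizontal}). Derivations compatible with a countable family of analytic functions are due to Wilkie \cite{Wilkie}, and were used for the exponential function in \cite{Kirby,BKW}. Lemma~\ref{closure} follows that model. The computation with invariant forms in Section~\ref{sec:descent} adapts the method of Ax \cite{Ax} and its version for principal bundles \cite{BCFN}. The differential-algebraic approach to Conjecture~\ref{ZP} goes back to \cite{PS}. We do not use the finiteness theorems of \cite{BKU,BU}.
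\end{remark}

We will use the following consequences of the theorem of the fixed part, due to Deligne and Andr\'e \cite{Andre}. The group $\bfH$ is normal in $\bfG$ and its radical is unipotent. If $\rho$ takes values in $\bfH$, the variation attached to a representation of $\bfG/\bfH$ is constant. Hence
\begin{equation}\label{eq:onto}
\bfG_Z\cdot\bfH=\bfG\qquad\text{for every irreducible }Z\subset X.
\end{equation}
We also recall that a dominant morphism of smooth irreducible varieties induces a map of fundamental groups whose image has finite index. Pull-back by such a morphism does not affect Conjecture~\ref{ZP}. Indeed, where the morphism is smooth, the special subvarieties upstairs are the components of the preimages of those downstairs, and they have the same Hodge data and period dimensions. Gothic letters denote Lie algebras.

\section{A derivation compatible with periods}\label{sec:derivation}

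\subsection{The field \texorpdfstring{$\E$}{E}}
Consider a rational vector field on $\C^n$ with coefficients in $\Q$. The points whose trajectory exists and avoids the poles for all real times in $[0,1]$ form an open set, on which the time-one map is holomorphic. Restrict the components of this map to the relatively compact polydiscs of this open set with center in $\Q(i)^n$ and rational radius.

Let $\cF$ consist of all the functions obtained in this way, of their partial derivatives of all orders, and of the polynomials over $\Q$. This is a countable set, stable under differentiation. Its members are computable functions, by Picard iteration and Cauchy's formula.

\begin{definition}
A derivation $\delta:\C\to\C$ is \emph{compatible} if
\[
\delta(f(a))=\sum_i\frac{\partial f}{\partial u_i}(a)\,\delta a_i
\]
for every $f\in\cF$ and every $a$ in its domain. For $A\subset\C$, let $\cl(A)$ be the set of numbers killed by all the compatible derivations that kill $A$. We call $A$ \emph{closed} if $\cl(A)=A$, and we set $\E=\cl(\emptyset)$.
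\end{definition}

Clearly $\cl(A)$ is closed and is an algebraically closed field. Let $\Omega^\cF$ be the $\C$-vector space with generators $da$, for $a\in\C$, and relations $d(f(a))=\sum_i\frac{\partial f}{\partial u_i}(a)\,da_i$. Compatible derivations are the linear forms on $\Omega^\cF$. So $b\in\cl(A)$ if and only if $db$ lies in the span of $dA$. In particular, $\cl(A)$ is the union of the closures of the finite subsets of $A$.

\begin{lemma}\label{closure}
If $A$ is finite, then $\cl(A)$ is countable. Every element of $\E$ is computable.
\end{lemma}

\begin{proof}
Let $b\in\cl(A)$. This fact follows from finitely many relations, which involve finitely many numbers $a_1=b,a_2,\dots,a_n$. Let $R$ be the ring of germs at $a\in\C^n$ generated over $\Q[A]$ by those functions $f(u_{i_1},\dots,u_{i_l})$, $f\in\cF$, which are defined at $a$. It is stable under differentiation. Let $I\subset R$ be the ideal of germs vanishing at $a$. Each relation used has the form $dg(a)=0$ with $g=u_j-f(u_{i_1},\dots,u_{i_l})\in I$, and $u_j-a_j\in I$ whenever $a_j\in A$. Hence $du_1$ belongs to the span of $\{dg(a):g\in I\}$.

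Choose $g_1,\dots,g_s\in I$ whose differentials at $a$ form a basis of this span, and let $M$ be the germ of manifold that they define. Cramer's rule provides vector fields with coefficients in $R$ which kill $g_1,\dots,g_s$ and span the tangent bundle of $M$. By the choice of the $g_j$, they map $I$ into $I$ and $u_1$ into $I$. So all derivatives of $u_1$ along $M$ vanish at $a$, and $u_1=b$ on $M$.

Now $n-s$ of the $u_j$ are local coordinates on $M$. Give them values in $\Q(i)$ close to the corresponding $a_j$. Then $b$ is the first coordinate of a non-degenerate zero of a system of $n$ equations in $n$ variables, taken from a countable list depending only on $A$. Such zeros are isolated, so there are countably many of them. If $A$ is empty the system is computable, and Newton's method computes the zero.
\end{proof}

\begin{lemma}\label{derivation}
If $k\subset\C$ is closed and countable, there is a compatible derivation with field of constants $k$.
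\end{lemma}

\begin{proof}
Choose a basis $(db_\nu)$ of $\Omega^\cF/\langle dk\rangle$, indexed by a cardinal at most $2^{\aleph_0}$. For $c\notin k$, let $\nu(c)$ be the largest index occurring in $dc$. The numbers with $\nu(c)=\nu$ lie in $\cl(k\cup\{b_\mu:\mu\leq\nu\})$, which has fewer than $2^{\aleph_0}$ elements by Lemma~\ref{closure}. Once the $\delta b_\mu$ with $\mu<\nu$ are chosen, each of the conditions $\delta c\neq0$ excludes one value of $\delta b_\nu$. We conclude by transfinite induction.
\end{proof}

\subsection{Betti frames are horizontal}\label{sec:frames}
Let $(\cV,\nabla)$ be the algebraic connection with regular singularities attached to $\bV$. The Hodge filtration $F^\bullet$ of $\cV$ is algebraic, by admissibility. After passing to a finite \'etale cover of an open subset, we may and will assume the following:
\begin{itemize}
\item $\rho$ takes values in $\bfH$;
\item $X$ is affine, with $\cO(X)=\C[t_1,\dots,t_m,y,1/h]/(P)$ and $\partial P/\partial y$ invertible;
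\item $\cV=\cO_X^r$ and $\nabla=d-\alpha$, with $\alpha=\sum_iA_i\,dt_i$.
\end{itemize}
Write $\partial_i=\partial/\partial t_i$. Flatness reads $\partial_iA_j-\partial_jA_i=[A_i,A_j]$.

Fix a basis of $\bV_\Q$ at one point, so that $\bfH\subset\bfG\subset\GL_r$. A \emph{Betti frame} at $x\in X(\C)$ is a matrix $Y\in\GL_r(\C)$ whose columns are obtained from this basis by parallel transport along some path. The cosets $Y\cdot\bfH(\C)$ form an $\bfH$-torsor $\cP\subset X\times\GL_r$. It is algebraic, because $\bfH$ is the stabilizer of a line in a tensor construction and flat subbundles of regular connections are algebraic. On $\cP$ we have the connection form
\begin{equation}\label{eq:omega}
\omega=Y^{-1}(dY-\alpha Y),
\end{equation}
which takes values in $\fh$ and satisfies $d\omega+\frac12[\omega,\omega]=0$.

Given a derivation $\delta$ of $\C$, let $\partial_0$ be its extension to $\cO(X)$ with $\partial_0t_i=0$ for all $i$.

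\begin{proposition}\label{horizontal}
Let $\delta$ be compatible. There is a matrix $B$ with entries in $\cO(X)$ such that
\begin{equation}\label{eq:integrable}
\partial_iB=\partial_0A_i+[A_i,B]\qquad(1\leq i\leq m),
\end{equation}
and such that every Betti frame $Y$ at every $x\in X(\C)$ satisfies
\begin{equation}\label{eq:horizontal}
\delta Y=\Big(B(x)+\sum_iA_i(x)\,\delta(t_i(x))\Big)Y .
\end{equation}
\end{proposition}

\begin{proof}
For a holomorphic function $f$ on an open subset of $X(\C)$, put
\[
f^\delta(x)=\delta(f(x))-\sum_i(\partial_if)(x)\,\delta(t_i(x)).
\]
The operation $f\mapsto f^\delta$ is additive and obeys the Leibniz rule, and $f^\delta=\partial_0f$ for $f\in\cO(X)$.

Let $Y(x)$ be a flat family of Betti frames near a point $x_0$, and let $s$ be the tuple of the coefficients of $P$, of $h$ and of the $A_i$. Parallel transport along a segment in the coordinates $t$ is the time-one map of the system
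\[
\dot s=0,\qquad\dot v=0,\qquad\dot t=v,\qquad
\dot y=-\sum_iv_i\,\frac{\partial P/\partial t_i}{\partial P/\partial y},\qquad
\dot Y=\sum_iv_iA_iY .
\]
This is a rational vector field over $\Q$ in the variables $(s,v,t,y,Y)$, and it is stationary when $v=0$. Hence, for $x$ near $x_0$,
\[
Y(x)=\Psi\big(s,\ t(x)-t(x_0),\ t(x_0),\ y(x_0),\ Y(x_0)\big),
\]
where the entries of $\Psi$ lie in $\cF$. By compatibility, $Y^\delta(x)$ is the value of $D\Psi$ at the same argument, where $D$ is the constant vector field $(\delta s,-\delta t(x_0),\delta t(x_0),\delta y(x_0),\delta Y(x_0))$. The same applies to $\partial_iY$ and $\partial\Psi/\partial v_i$. Therefore $Y^\delta$ is holomorphic, and
\[
\partial_i(Y^\delta)=(\partial_iY)^\delta=(A_iY)^\delta=(\partial_0A_i)Y+A_iY^\delta .
\]
So $B=Y^\delta Y^{-1}$ satisfies \eqref{eq:integrable} and \eqref{eq:horizontal} near $x_0$.

Any other Betti frame is $Y\gamma$ with $\gamma$ a rational matrix. Since $\delta\gamma=0$, it gives the same $B$. Thus $B$ is a single-valued holomorphic matrix on $X$.

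Finally, define a connection on $\End\cV\oplus\cO_X$ by
\[
\nabla_i(b,f)=\big(\partial_ib-[A_i,b]-f\,\partial_0A_i,\ \partial_if\big).
\]
It is an extension of $\cO_X$ by $\End\cV$, split analytically by the horizontal section $(B,1)$. In particular it is flat. Extensions of regular connections are regular, and horizontal sections of regular connections are algebraic \cite[II.4.6, II.5.9]{Deligne}. Hence $B$ is algebraic.
\end{proof}

\section{Descent to the constants}\label{sec:descent}

Keep the notation of Section~\ref{sec:frames}, and let $k$ be the field of constants of the compatible derivation $\delta$. Let $(L,\delta)$ be an algebraically closed differential field extending $(\C,\delta)$, with constants $k_L$. The field $k_L$ is algebraically closed, and it is linearly disjoint from $\C$ over $k$. Let $K\subset L$ be the algebraic closure of $\C\cdot k_L$.

Let $(x,Y)\in\cP(L)$ satisfy \eqref{eq:horizontal}, with $x$ generic in $X$ over $\C$. We view $\C(X)$ as a subfield of $L$ through $x$, and $\omega$ as an element of $\fh\otimes\Omega_{L/\C}$.

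\begin{proposition}\label{descent}
There is a connected normal subgroup $\bfN\subset\bfH_\C$ with the following properties.
\begin{enumerate}
\item $\fn_L=\{\omega(\varepsilon):\varepsilon\in\Der(L/K)\}$.
\item There are smooth irreducible varieties $X'$ over $\C$ and $T$ over $k$, with
\[
\C(X)\subset\C(X')\subset L,\qquad k(T)\subset k_L\cap\C(X'),
\]
such that these inclusions define dominant morphisms $X\leftarrow X'\to T_\C$, and $\rho(\Delta)\subset\bfN(\C)$ for $\Delta=\ker(\pi_1(X')\to\pi_1(T_\C))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $\omega$ is invariant.}
Since $\delta\C\subset\C$, the formula $\cL(a\,db)=\delta a\,db+a\,d(\delta b)$ defines an operator on $\Omega_{L/\C}$. Put $\Theta=B+\sum_jA_j\,\delta t_j$, so that $\delta Y=\Theta Y$. We have
\begin{align*}
\cL\alpha&=\sum_i\Big(\partial_0A_i+\sum_j\partial_jA_i\,\delta t_j\Big)dt_i+\sum_jA_j\,d(\delta t_j),\\
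d\Theta&=\sum_i\Big(\partial_iB+\sum_j\partial_iA_j\,\delta t_j\Big)dt_i+\sum_jA_j\,d(\delta t_j).
\end{align*}
Flatness and \eqref{eq:integrable} give $d\Theta-\cL\alpha=[\alpha,\Theta]$. It follows that $\cL(dY-\alpha Y)=\Theta(dY-\alpha Y)$. As $\delta(Y^{-1})=-Y^{-1}\Theta$, we get $\cL\omega=0$.

\medskip
\emph{Step 2: decomposition of $\omega$.}
Let $\Xi=\ker\cL$, a vector space over $k_L$. The map $L\otimes_{k_L}\Xi\to\Omega_{L/\C}$ is injective: apply $\cL$ to a shortest linear relation, normalized to have one coefficient equal to $1$. Let $\Xi^0\subset\Xi$ be the $k_L$-span of $dk_L$, and choose a complement $\Xi^1$. Then $\Omega_{L/K}=\Omega_{L/\C}/L\Xi^0$. Write
\[
\omega=\kappa+\sum_{a=1}^ne_a\otimes\eta_a,\qquad\kappa\in\fh\otimes\Xi^0,
\]
where the $e_a\in\fh_{k_L}$ are linearly independent, and so are the $\eta_a\in\Xi^1$. Let $\fm\subset\fh_L$ be the $L$-span of the $e_a$. The $\eta_a$ remain independent in $\Omega_{L/K}$, so
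\[
\fm=\{\omega(\varepsilon):\varepsilon\in\Der(L/K)\}.
\]

\medskip
\emph{Step 3: $\fm$ is an ideal.}
Reducing the equation $d\omega+\frac12[\omega,\omega]=0$ modulo $\fm$, we obtain
\[
\Big(d\kappa+\tfrac12[\kappa,\kappa]\Big)+\sum_a\big(de_a+[\kappa,e_a]\big)\wedge\eta_a+\sum_{a<b}[e_a,e_b]\,\eta_a\wedge\eta_b\equiv0 .
\]
The three terms have coefficients in $\Xi^0\wedge\Xi^0$, $\Xi^0\wedge\Xi^1$ and $\Xi^1\wedge\Xi^1$ respectively, so they vanish separately. Hence $[e_a,e_b]\in\fm$ and $de_a+[\kappa,e_a]\equiv0$. Consequently
\[
d(Ye_aY^{-1})-[\alpha,Ye_aY^{-1}]=Y\big(de_a+[\omega,e_a]\big)Y^{-1}\ \in\ Y\fm Y^{-1}\otimes_L\Omega_{L/\C}.
\]

Choose a finitely generated field $k(T)\subset k_L$ over which $\kappa$ and the $e_a$ are defined, with $T$ smooth and $\kappa$ regular on $T$. Let $\C(X')\subset L$ be generated by $\C(X)$, $k(T)$ and the entries of $Y$. By linear disjointness, a small enough smooth model $X'$ maps dominantly to $X$ and to $T_\C$.

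After shrinking $X'$, the last formula says that $Y\fm Y^{-1}$ is a flat subbundle of the adjoint bundle $Y\fh Y^{-1}$ of $\cP_{X'}$. The group $\rho(\pi_1(X'))$ is Zariski-dense in $\bfH$, so such subbundles correspond to ideals of $\fh_\C$. Thus $\fm=\fn_L$ for an ideal $\fn\subset\fh_\C$. The radical of $\fn$ lies in that of $\fh_\C$, hence consists of nilpotent matrices. So $\fn$ is the Lie algebra of a connected normal algebraic subgroup $\bfN$. This proves (1).

\medskip
\emph{Step 4: descent.}
The section $Y$ trivializes the torsor $\cP/\bfN$ over $X'$. In this trivialization the connection form is $\omega$ modulo $\fn$, which equals $\kappa$ modulo $\fn$. It is therefore the pull-back of a form on $T_\C$, which is flat because $X'\to T_\C$ is dominant. Hence the monodromy $\pi_1(X')\to(\bfH_\C/\bfN)(\C)$ factors through $\pi_1(T_\C)$. This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

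Let $k\subset\C$ be closed and countable, and let $\delta$ be given by Lemma~\ref{derivation}. Assume that $\HL(X,\bV^\otimes)_\atyp$ is Zariski-dense. We arrange that $X$ is as in Section~\ref{sec:frames} and that $d\varphi$, which is an algebraic map of vector bundles, has constant rank.

\subsection{A generic atypical point}
Near its general point, a special subvariety $Z$ is a union of local fibers of $\varphi$. So $Z$ is atypical exactly when
\begin{equation}\label{eq:atypical}
c>m-e,\qquad\text{where }m=\dim X,\quad e=\dim Z,\quad c=\dim\cD-\dim\cD_Z .
\end{equation}
By the pigeonhole principle and a renumbering of the coordinates, there is a collection of atypical special subvarieties $Z$, with Zariski-dense union and common values of $e$ and $c$, such that $(t_1,\dots,t_e):Z\to\mathbb A^e$ is dominant.

On each $Z$, consider the smooth points at which this map is \'etale and takes a value in $\oQ^{\,e}$. They are Zariski-dense in $Z$. Altogether they form a Zariski-dense family $(x_\lambda)_{\lambda\in\Lambda}$ in $X$. To each $\lambda$ we attach:
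\begin{itemize}
\item the corresponding subvariety $Z_\lambda\ni x_\lambda$, and a Betti frame $Y_\lambda$ at $x_\lambda$;
\item the generic Mumford--Tate group $\bfG_\lambda\subset\bfG$ of $Z_\lambda$, read in this frame;
\item the flag $z_\lambda=Y_\lambda^{-1}F^\bullet_{x_\lambda}$ of $\C^r$, and its orbit $O_\lambda=\bfG_\lambda(\C)\cdot z_\lambda$;
\item the sum $\ft_\lambda\subset\fg_\C$ of $\fg_{\lambda,\C}$ and of the stabilizer $F^0\fg_\C$ of $z_\lambda$.
\end{itemize}
The space $\ft_\lambda$ has codimension $c$ in $\fg_\C$, and $\fh_\C+\ft_\lambda=\fg_\C$ by \eqref{eq:onto}.

The flag $z_\lambda$ is split by a cocharacter $\mu$ of $\bfG_{\lambda,\C}$. As $\mu$ is conjugate to a cocharacter over $\oQ$, the orbit $O_\lambda$ contains a $\oQ$-point $z'_\lambda$ and is defined over $\oQ$. Let $\bfG_\lambda^u$ be the subgroup of $\bfG_\lambda$ generated by its unipotent elements over $\oQ$. Then $\bfG_{\lambda,\C}$ is the product of $\bfG^u_{\lambda,\C}$ and of a maximal torus containing $\mu$, and this torus fixes $z_\lambda$. So $O_\lambda=\bfG_\lambda^u(\C)\cdot z'_\lambda$.

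The group $\bfG^u_\lambda$ is an extension of a semisimple group by a unipotent one, so its Lie algebra has a basis of nilpotent matrices $n_{1,\lambda},\dots,n_{s,\lambda}$ over $\oQ$. The products $\prod_i\exp(u_in_{i,\lambda})$ form a dense constructible subset of $\bfG^u_\lambda$, and every element of the group is a product of two of them. Thus
\begin{equation}\label{eq:word}
z_\lambda=\prod_{i=1}^s\exp(u_in_{i,\lambda})\,\prod_{i=1}^s\exp(u'_in_{i,\lambda})\cdot z'_\lambda
\end{equation}
for some $u_i,u'_i\in\C$. Note that $s\leq\dim\bfG$.

Choose an ultrafilter on $\Lambda$ containing $\{\lambda:x_\lambda\in U\}$ for every dense Zariski-open $U\subset X$. ``Almost all $\lambda$'' will refer to this ultrafilter. Let $(L,\delta)$ be the corresponding ultrapower of $(\C,\delta)$. Its field of constants $k_L$ is the ultrapower of $k$.

The families above define a point $(x,Y)\in\cP(L)$, a flag $z$ and a subspace $\ft\subset\fg_L$. The point $x$ is generic over $\C$, and $(x,Y)$ satisfies \eqref{eq:horizontal}. Moreover
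\begin{equation}\label{eq:limit}
\dim\fg_L/\ft=c,\qquad\fh_L+\ft=\fg_L,\qquad t_1(x),\dots,t_e(x)\in k_L .
\end{equation}
Let $K$, $\bfN$, $X'$, $T$ and $\Delta$ be as in Proposition~\ref{descent}.

\subsection{The basic inequality}
A derivation $\varepsilon\in\Der(L/K)$ defines a tangent vector $\varepsilon x\in T_xX_L$. These vectors form an $L$-subspace $\cT$, and the kernel of $\varepsilon\mapsto\varepsilon x$ is $\Der(L/K(x))$.

\begin{lemma}\label{inequality}
We have $\dim\fn_L/(\fn_L\cap\ft)\leq\dim\cT$.
\end{lemma}

\begin{proof}
By Proposition~\ref{descent}(1), it suffices to show that $\omega(\varepsilon)\in\ft$ whenever $\varepsilon x=0$.

The $n_{i,\lambda}$ define nilpotent matrices over $k_L$, whose span $\fs$ is a Lie algebra. Being spanned by nilpotent matrices, $\fs$ is the Lie algebra of a connected algebraic group over $k_L$. Let $O$ be the orbit under this group of the $k_L$-point defined by the $z'_\lambda$. Relation \eqref{eq:word} is polynomial of bounded degree, so it passes to the ultrapower and gives $z\in O(L)$. Also, $\ft$ is the sum of $\fs_L$ and of the stabilizer of $z$ in $\fg_L$, since the analogous statement holds for each $\lambda$.

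As $O$ is defined over $k_L\subset K$, the vector $\varepsilon z$ belongs to $T_zO=\fs_L\cdot z$. If $\varepsilon x=0$, then $\varepsilon$ kills $F^\bullet_x$ and $\omega(\varepsilon)=Y^{-1}\varepsilon Y$. Differentiating $z=Y^{-1}F^\bullet_x$ gives $\varepsilon z=-\omega(\varepsilon)\cdot z$. Hence $\omega(\varepsilon)\in\ft$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that Conjecture~\ref{ZP} fails, and apply the construction above with $k=\E$. By \eqref{eq:limit}, the forms $dt_1,\dots,dt_e$ vanish on $\cT$, so $\dim\cT\leq m-e$. If $\bfN=\bfH_\C$, then \eqref{eq:limit} and Lemma~\ref{inequality} give
\[
c=\dim\fh_L/(\fh_L\cap\ft)\leq m-e,
\]
contradicting \eqref{eq:atypical}. So $\bfN\neq\bfH_\C$, and Proposition~\ref{descent}(2) shows that $\bV$ has a factor over $\E$. The last assertion follows from Lemma~\ref{closure}, since a factor over $\E$ is also a factor over any larger field.
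\end{proof}

\section{Proof of Theorem~\ref{countable}}

\subsection{Preliminaries}
Let $\bfG_0$ be an adjoint semisimple $\Q$-group, and let $\rho_0:\pi_1(S)\to\bfG_0(\Q)$ have Zariski-dense image. A \emph{full variation} on $S$ is a polarizable variation of Hodge structure of weight $0$ on the associated local system with fiber $\fg_0$, admitting a lattice, for which the bracket is a morphism. We allow $\bfG_0$ to be trivial. The following rigidity property is standard.

\begin{lemma}\label{unique}
A given $\rho_0$ underlies at most one full variation. If $X'\to S$ is dominant and surjective on fundamental groups, then a full variation on $X'$ whose monodromy factors through $\pi_1(S)$ is the pull-back of a full variation on $S$.
\end{lemma}

\begin{proof}
Consider two such structures. The simple ideals of $\fg_{0,\C}$ are graded for both of them, and they define irreducible local systems. By the theorem of the fixed part and Schur's lemma, the identity map of each simple ideal has a pure type $(a,-a)$ with respect to the two structures. The Killing form shows that both sets of Hodge numbers are symmetric about $0$. Hence $a=0$.

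For the second assertion, choose a connected finite \'etale Galois cover $S''$ of a dense open subset $S^0\subset S$ such that $S''\to S$ factors through $X'$. By uniqueness, the variation induced on $S''$ is Galois-invariant, so it descends to $S^0$. Its local system extends to $S$, so it extends to $S$ by Griffiths' extension theorem \cite[Theorem 9.5]{Griffiths}. Its pull-back to $X'$ is the given variation, again by uniqueness.
\end{proof}

\begin{lemma}\label{bigfield}
There is a countable closed field $k$ with the following property. For every smooth irreducible $k$-variety $T$ and every full variation $\bW$ on $T_\C$, the filtered connection of $\bW$ has a model over $k$ in which the elements of $\bW_{\Q,\tau}$ are $k$-rational for all $\tau\in T(k)$.
\end{lemma}

\begin{proof}
We construct countable closed fields $\E=k_0\subset k_1\subset\cdots$. By Lemma~\ref{unique}, there are countably many pairs $(T,\bW)$ with $T$ over $k_n$. For each new pair, fix once and for all a model of the filtered connection over a finitely generated extension of $k_n$. Adjoin these extensions to $k_n$. For all the pairs considered so far, adjoin also the coordinates of the elements of $\bW_{\Q,\tau}$, for $\tau\in T(k_n)$. Let $k_{n+1}$ be the closure of the resulting field. Then $k=\bigcup_nk_n$ has the required property.
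\end{proof}

Fix this field $k$. We let $\cC$ consist of the pairs $(T_\C,\bW_0\oplus\bW_1)$ such that:
\begin{itemize}
\item $T$ is a smooth irreducible $k$-variety and $\bW_0$ is a full variation on $T_\C$;
\item $\bW_1$ is a constant polarizable Hodge structure whose Hodge filtration is defined over $k$ with respect to its rational structure.
\end{itemize}
Up to isomorphism, this is a countable set.

\subsection{The proof}
Let $\bV$ be a pure counterexample to Conjecture~\ref{ZP}. Special subvarieties and atypicality depend only on the adjoint datum. So we may assume that $\bfG$ is adjoint and that $\bV$ is attached to its adjoint representation. Then $\bfG=\bfH\times\bfG_\cst$, and the variation attached to $\bfG_\cst$ is constant. We carry out the construction of Section~\ref{sec:main} with the field $k$ of Lemma~\ref{bigfield}.

\medskip
\emph{Step 1: $\bfN$ is defined over $\Q$.}
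We may replace $T$ by a finite \'etale cover so that $\pi_1(X')\to\pi_1(T_\C)$ is surjective. This cover is defined over $k$, and its function field still lies in $k_L$, because both fields are algebraically closed.

The Zariski closure $\bfN_1$ of $\rho(\Delta)$ is a normal $\Q$-subgroup of $\bfH$, and $\bfN_{1,\C}\subset\bfN$. Write $\bfH=\bfN_1\times\bfG_0$, and let $\varphi_0$ be the period map attached to $\bfG_0$. By Lemma~\ref{unique}, the summand of $\bV$ with fiber $\fg_0$ becomes, on $X'$, the pull-back of a full variation $\bW_0$ on $T_\C$. The corresponding isomorphism of filtered connections is algebraic, by regularity.

The inclusion $\C(X')\subset L$ is represented by points of $X'(\C)$ lying over the $x_\lambda$. Since $k(T)\subset k_L$, their images $\tau_\lambda$ belong to $T(k)$ for almost all $\lambda$. The $\fg_0$-block of $Y_\lambda$ is a basis of $(\bW_0)_{\Q,\tau_\lambda}$, so it is $k$-rational in the model of Lemma~\ref{bigfield}. This has two consequences.
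\begin{enumerate}
\item[(i)] The $\bfG_0$-component $z_{0,\lambda}$ of $z_\lambda$ is $k$-rational for almost all $\lambda$.
\item[(ii)] The $\fg_0$-component of $\omega$ vanishes on $\Der(L/K)$. Indeed, the form \eqref{eq:omega} does not depend on the trivialization of the bundle. In a trivialization coming from the model over $k$, both the frame and the connection matrix are defined over $k_L$.
\end{enumerate}
By (ii) and Proposition~\ref{descent}(1), we have $\bfN=\bfN_{1,\C}$.

\medskip
\emph{Step 2: atypicality passes to $\bfG/\bfN_1=\bfG_0\times\bfG_\cst$.}
Let $m_0=\dim\varphi_0(X)$. Let $TZ\subset T_xX_L$ be the subspace defined by the $T_{x_\lambda}Z_\lambda$, and let $e_0$ be the rank of $d\varphi_0$ on $TZ$. Then $\dim\varphi_0(Z_\lambda)\geq e_0$ for almost all $\lambda$.

On $X'$ the map $\varphi_0$ factors through $T_\C$, and every $\varepsilon\in\Der(L/K)$ kills $k(T)$. So $\cT\subset\ker d\varphi_0$. On the other hand, $dt_1,\dots,dt_e$ vanish on $\cT$ and form a basis of the dual of $TZ$, so $\cT\cap TZ=0$. Therefore
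\[
\dim\cT\leq\dim\ker d\varphi_0-\dim(TZ\cap\ker d\varphi_0)=(m-m_0)-(e-e_0).
\]
Let $c'$ be the codimension of the image of $\ft$ in $\fg_L/\fn_L$. By Lemma~\ref{inequality} and \eqref{eq:atypical},
\begin{equation}\label{eq:quotient}
c'=c-\dim\fn_L/(\fn_L\cap\ft)\ \geq\ c-\dim\cT\ >\ m_0-e_0 .
\end{equation}
For almost all $\lambda$, the integer $c'$ is the codimension of the subdomain attached to the image $\bfG'_\lambda$ of $\bfG_\lambda$ in $\bfG_0\times\bfG_\cst$.

\medskip
\emph{Step 3: removal of the constant factors not defined over $k$.}
The $\bfG_\cst$-component $z_\cst$ of $z_\lambda$ does not depend on $\lambda$. Write $\bfG_\cst=\bfG_1\times\bfG_2$, where $\bfG_1$ is the product of those $\Q$-simple factors in which the component of $z_\cst$ is $k$-rational.

The orbit of $(z_{0,\lambda},z_\cst)$ under $\bfG'_\lambda$ is defined over $\oQ$. Hence the vector $(\delta z_{0,\lambda},\delta z_\cst)$ belongs to its tangent space $\fg'_{\lambda,\C}/F^0$. By (i), this vector is $(0,\delta z_\cst)$ for almost all $\lambda$. The projection $\fg'_\lambda\to\fg_0$ is a morphism of Hodge structures, with kernel $\fa=\fg'_\lambda\cap\fg_\cst$. By strictness,
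\[
\delta z_\cst\in\fa_\C/F^0\fa_\C .
\]
By \eqref{eq:onto}, $\fg'_\lambda$ surjects onto $\fg_\cst$, so $\fa$ is a sum of $\Q$-simple ideals of $\fg_\cst$. The vector $\delta z_\cst$ has a non-zero component in each $\Q$-simple factor of $\bfG_2$, because the constants of $\delta$ are exactly $k$. It follows that $\bfG_2\subset\bfG'_\lambda$.

\medskip
\emph{Conclusion.}
Let $\varphi'$ be the quotient of $\varphi$ with group $\bfG_0\times\bfG_1$, so that $\dim\varphi'(X)=m_0$. For almost all $\lambda$, the image of $\bfG_\lambda$ in this group defines a special subvariety $Z'_\lambda\supset Z_\lambda$ for $\varphi'$. By Step~3 its subdomain still has codimension $c'$, while $\dim\varphi'(Z'_\lambda)\geq e_0$. By \eqref{eq:quotient}, $Z'_\lambda$ is atypical.

By the choice of the ultrafilter, these $Z'_\lambda$ are Zariski-dense in $X$. So Conjecture~\ref{ZP} fails for $\varphi'$. On $X'$, the map $\varphi'$ is the pull-back of the period map of $\bW_0\oplus\bW_1$, where $\bW_1$ is the constant Hodge structure $\fg_1$. Hence Conjecture~\ref{ZP} fails for $(T_\C,\bW_0\oplus\bW_1)\in\cC$. \qed

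\section{Proof of Corollaries~\ref{cor:simple} and~\ref{cor:pencil}}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
We may assume that $\varphi$ is not constant on $X$. Replace $\bV$ by the variation with fiber $\fg^\ad$. Since $X$ is Hodge-generic and $\bfG^\ad$ is $\Q$-simple, the connected monodromy group of $X$ is $\bfG^\ad$. By Theorem~\ref{main}, it suffices to show that a factor over $\E$ forces $\dim\varphi(X^{\E})=\dim\varphi(X)$.

Let $X\leftarrow X'\to T_\C$ be as in Definition~\ref{def:factor}. After passing to finite \'etale covers, we may assume that $\rho(\pi_1(X'))\subset\bfG^\ad(\Q)$ and that $\pi_1(X')\to\pi_1(T_\C)$ is surjective. The Zariski closure of $\rho(\Delta)$ is a proper normal $\Q$-subgroup of $\bfG^\ad$, hence trivial. So $\rho$ factors through $\pi_1(T_\C)$.

Spread $X'$ and its maps to $S$ and $T$ out over $\E$. We obtain a smooth irreducible $\E$-variety $\cX'$ with dominant morphisms to $X^{\E}$ and to $T$. After shrinking the base of the spreading, $X'$ is a fiber of a topologically locally trivial fibration of $\cX'_\C$. The image of $\pi_1(X')$ in $\pi_1(\cX'_\C)$ is then a normal subgroup.

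The maps to $S$ and $T$ give two representations $\pi_1(\cX'_\C)\to\Aut(\fg^\ad)$. They agree on this normal subgroup, whose image has trivial centralizer. Hence they are equal. So $\bV$ has trivial monodromy on the fibers of $\cX'_\C\to T_\C$, and $\varphi$ is locally constant on these fibers.

At a general point of $X'$, both $X'\to T_\C$ and $\cX'_\C\to T_\C$ are submersions. Near such a point $\varphi$ factors through $T_\C$, and it has the same germ of image on $X'$ as on $\cX'_\C$. Therefore $\dim\varphi(X)=\dim\varphi(X^{\E})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pencil}]
Let $S$ be the parameter space of smooth hypersurfaces, let $\bV$ be their primitive middle cohomology, and let $X\subset S_\C$ parametrize the smooth members of the pencil. The map $\pi_1(X)\to\pi_1(S_\C)$ is surjective, and the connected monodromy group is the full symplectic or special orthogonal group \cite{Beauville}. So $X$ is Hodge-generic, $\bfG^\ad$ is simple, and $\bfH$ is the derived group of $\bfG$.

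By Griffiths' infinitesimal Torelli theorem, the period dimension of a subvariety of $S_\C$ is the dimension of its image in the moduli space. This dimension is $1$ for $X$. By hypothesis, it is at least $2$ for $X^{\E}$. By Corollary~\ref{cor:simple}, $X$ has finitely many atypical special points. Finally, $\bV$ has level at least $3$, so by \cite[Theorem 3.3 and Corollary 1.6]{BKU} all the special points of $X$, with at most finitely many exceptions, are atypical.
\end{proof}

\end{document}
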